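# A short proof that high level sets of Gaussian free fields are color processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forsström and Steif proved that a finite discrete Gaussian free field with constant variance, thresholded at a sufficiently high level, is a divide and color process. We give a short, self-contained proof using inclusion–exclusion, the logarithmic form of Laplace's method, and submodularity of the energy. The proof applies to every unit-variance Gaussian vector whose inverse covariance matrix has nonpositive off-diagonal entries. We also give short proofs of their three-dimensional Gaussian classification and their phase transition for stable vectors, and we settle the critical exponent $\alpha=1/2$.

## 1. Introduction

Let $V=\{1,\dots,n\}$. A random subset of $V$, or its indicator vector, is a *color process* if it can be generated as follows: choose a random partition of $V$, then keep each block independently with a fixed probability $p$. For a random vector $X$ with identically distributed coordinates, put
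$$Z_h=\{i:X_i>h\},\qquad p=P(X_1>h),\qquad \nu(T)=P(Z_h=T).$$
"Eventually" means "for all sufficiently large $h$". Implicit constants may depend on the law of $X$ but not on $h$.

### Previous results

Steif and Tykesson [9] asked when $Z_h$ is a color process for Gaussian $X$. Forsström and Steif [3, Theorem 1.5] proved that it eventually is one when $X$ is a discrete Gaussian free field with unit variances. (We use the numbering of the arXiv version of [3].) For such a field, the inverse covariance matrix has nonpositive off-diagonal entries and nonnegative row sums.

Their proof, the only one I know of, has four ingredients:

- a representability criterion from a companion paper [4];
- Markham's theorem on submatrices of inverse $M$-matrices [8];
- the sharp Gaussian orthant asymptotics of Dai–Mukherjea [1] and Hashorva [6];
- a five-step argument tracking which row sums of the inverses of principal submatrices vanish.

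### What is new

We prove the following stronger theorem without using any of those results.

**Theorem 1.** *Let $X$ be a centered Gaussian vector with nonsingular covariance matrix $A=(a_{ij})$, where $a_{ii}=1$. Suppose that $Q=A^{-1}$ satisfies $Q_{ij}\le0$ for all $i\ne j$. Then $Z_h$ is eventually a color process.*

There is no assumption on row sums. Thus Theorem 1 covers all unit-variance free fields. It also covers all positively correlated unit-variance Gaussian Markov chains on finite trees, which need not be free fields.

The criterion used in [3] requires $\nu(T)\asymp P(T\subseteq Z_h)$. Checking this comparison up to constants is what calls for sharp asymptotics. Formula (3) below makes the comparison unnecessary. Only exponential rates then matter, and these are compared by taking the coordinatewise maximum of two vectors.

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 reprove two other principal large-threshold results of [3], Theorems 1.6 and 1.9 there. The critical case of the latter is new. We do not treat zero or small thresholds.

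The idea of using partitions with only one non-singleton block comes from Forsström and Steif [4]. The submodularity inequality (7) is classical: it expresses the total positivity of the Gaussian density [7].

## 2. Proof of Theorem 1

### Step 1. Explicit weights

This step uses only that $P(i\in Z_h)=p\in(0,1/2)$ for all $i$ and that $p\to0$.

Put $r=p/(1-p)$. Let $\xi_i=1$ if $i\in Z_h$, and $\xi_i=-r$ otherwise. Then $E\xi_i=0$. The products $\prod_{i\in S}\xi_i$, $S\subseteq V$, span all functions of $Z_h$. So, given $p$, the law of $Z_h$ is determined by the moments
$$m_S=E\prod_{i\in S}\xi_i,\qquad |S|\ge2.$$

For $|T|\ge2$, let $\pi_T$ be the partition consisting of the block $T$ and singletons. For the color process generated by $\pi_T$, the moment indexed by $S$ is zero unless $S\subseteq T$. If $S\subseteq T$, it equals
$$c_S=p+(1-p)(-r)^{|S|}=p\bigl(1-(-r)^{|S|-1}\bigr)>0.$$
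For the partition into singletons, all these moments vanish.

Give weight $q_T$ to each $\pi_T$, and weight $1-\sum_Tq_T$ to the partition into singletons. This possibly signed mixture produces the law of $Z_h$ exactly when
$$\sum_{T\supseteq S}q_T=\frac{m_S}{c_S}\qquad(|S|\ge2).\tag{1}$$
By inclusion–exclusion, the unique solution is
$$q_T=\sum_{S\supseteq T}(-1)^{|S\setminus T|}\,\frac{m_S}{c_S}.\tag{2}$$
It therefore suffices to show that each $q_T$ is eventually positive and tends to $0$.

We have $|m_S|\le E|\xi_1|=2p$ and $p/c_S=1+O(p^{|S|-1})$. Hence $p\,m_S/c_S=m_S+O(p^{|S|})$, and (2) gives
$$
\begin{aligned}
p\,q_T&=E\Bigl[\prod_{i\in T}\xi_i\prod_{j\notin T}(1-\xi_j)\Bigr]+O(p^{|T|})\\
&=(1+r)^{n-|T|}\sum_{R\subseteq T}(-r)^{|T\setminus R|}\,\nu(R)+O(p^{|T|}).
\end{aligned}\tag{3}
$$
We will show that the term $R=T$ dominates.

### Step 2. Exponential rates

This step holds for any nonsingular covariance matrix with unit diagonal. For $T\subseteq V$, define
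$$H(x)=x^{\mathsf T}Qx,\qquad C_T=\{x:x_i\ge1\text{ for }i\in T,\ x_j\le1\text{ for }j\notin T\},\qquad I(T)=\min_{C_T}H.$$
Then
$$\nu(T)=\text{const}\cdot h^n\int_{C_T}e^{-h^2H(x)/2}\,dx=e^{-(I(T)+o(1))h^2/2}.$$
For the upper bound, use $h^2H\ge(h^2-1)I(T)+H$ on $C_T$ when $h\ge1$. For the lower bound, integrate over $C_T\cap\{H<I(T)+\delta\}$, which has positive volume for every $\delta>0$. The one-dimensional case gives $p=e^{-(1+o(1))h^2/2}$, so
$$\nu(T)=p^{I(T)+o(1)}.\tag{4}$$

Let $i,j\in T$ be distinct and let $x\in C_T$. By Cauchy–Schwarz, $4\le(x_i+x_j)^2\le(2+2a_{ij})H(x)$. Thus
$$I(T)\ge\frac2{1+a_{ij}}>1.\tag{5}$$

Now suppose that a set $T$ with $|T|\ge2$ satisfies
$$I(T)<I(R)+|T\setminus R|\qquad\text{for all }R\subsetneq T.\tag{6}$$
By (4), every term of (3) with $R\ne T$ is $o(\nu(T))$. So is the error term, because (6) with $R=\emptyset$ says that $I(T)<|T|$. Therefore
$$q_T\sim\frac{\nu(T)}p=p^{I(T)-1+o(1)}.$$
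By (5), *condition (6) implies that $q_T$ is eventually positive and tends to $0$.*

### Step 3. Verifying (6)

Call distinct $i,j$ neighbors if $Q_{ij}<0$. The restrictions of $X$ to the components of this graph are independent, and their representations can be combined independently. We may therefore assume that the graph is connected.

Write $\vee$ and $\wedge$ for coordinatewise maximum and minimum. For any $x,g\in\mathbb R^n$, the rearrangement inequality gives
$$(x\vee g)_i(x\vee g)_j+(x\wedge g)_i(x\wedge g)_j\ge x_ix_j+g_ig_j,$$
with equality when $i=j$. Multiplying by $Q_{ij}$ and summing yields
$$H(x\vee g)+H(x\wedge g)\le H(x)+H(g).\tag{7}$$

Fix $R\subseteq V$ and $k\notin R$. Let $x$ minimize $H$ on $C_R$, and let $g=Ae_k$ be the $k$th column of $A$. Then $H(g)=g_k=1$, and all coordinates of $g$ are at most $1$. Hence $x\vee g\in C_{R\cup\{k\}}$, and (7) gives
$$I(R\cup\{k\})\le I(R)+1-H(x\wedge g).\tag{8}$$

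If $R\ne\emptyset$, then $x\wedge g\ne0$. Otherwise $g\ge0$ and $g$ vanishes on $R$. Whenever $g_j=0$, the inequality
$$0\le(Qg)_j=\sum_{l\ne j}Q_{jl}g_l$$
forces $g$ to vanish at every neighbor of $j$. Connectedness then gives $g=0$, contradicting $g_k=1$.

So adding a point to a set increases $I$ by at most $1$, and by strictly less than $1$ if the set is nonempty. Given $R\subsetneq T$ with $|T|\ge2$, add the points of $T\setminus R$ one at a time. The last point is added to a nonempty set, so (6) holds. This proves Theorem 1. ∎

**Remark.** The comparison required in [3] can fail under the hypotheses of Theorem 1. Take $X_i=aX_0+\sqrt{1-a^2}\,N_i$ for $i=1,2,3$, where $X_0,N_1,N_2,N_3$ are independent standard normals and $1/2<a<1$. Theorem 1 applies to $(X_0,\dots,X_3)$, although row $0$ of $Q$ has sum $(1-2a)/(1+a)<0$. The unique minimizer of $H$ on $\{x_1,x_2,x_3\ge1\}$ has $x_0\ge3a/(1+2a^2)>1$. By (4), $\nu(T)=o(P(T\subseteq Z_h))$ for $T=\{1,2,3\}$.

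## 3. Gaussian vectors in three dimensions

When $n=3$, Step 1 uses all five partitions. Thus $Z_h$ is a color process if and only if the $q_T$ are nonnegative and have sum at most $1$. Put $\Delta=p(1-p)(1-2p)$. As in [3],
$$\Delta\,q_V=E\prod_{i=1}^3(1_{\{i\in Z_h\}}-p),\qquad \Delta\,q_{\{i,j\}}=(1-p)\nu(\{i,j\})-p\,\nu(\{k\}),\tag{9}$$
where $\{i,j,k\}=V$. The first identity is (2). In the second, the right side is linear in the law, equals $\Delta$ for $\pi_{\{i,j\}}$, and vanishes for the other four partitions.

**Theorem 2** ([3, Theorem 1.6]). *Let $X$ be a centered Gaussian vector in $\mathbb R^3$ with nonsingular covariance matrix $A$, where $a_{ii}=1$ and $a_{ij}\ge0$. Put $\kappa=A^{-1}\mathbf 1$.*

1. *Suppose that all $a_{ij}>0$. If $\min_i\kappa_i\ge0$ or $\mathbf 1^{\mathsf T}A^{-1}\mathbf 1<2$, then $Z_h$ is eventually a color process. Otherwise it is eventually not one.*
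2. *If exactly one of $a_{12},a_{13},a_{23}$ is zero, then $Z_h$ is eventually not a color process.*

*Proof.* For $\{i,j,k\}=V$, let $z=A(e_i+e_j)/(1+a_{ij})$. Then $z_i=z_j=1$, $H(z)=2/(1+a_{ij})$ and $(Qz)_k=0$. Hence
$$\kappa_k=Q_{kk}(1-z_k),\qquad z_k=\frac{a_{ik}+a_{jk}}{1+a_{ij}}.\tag{10}$$
Also $I(\{i\})=1$, since $x_i^2\le H(x)$ with equality at $x=Ae_i$.

*The set $V$ satisfies (6) in both parts.* We need $I(V)<3$ and $I(V)<I(\{i,j\})+1$ for all pairs. If some $\kappa_k\le0$, the corresponding $z$ lies in $C_V$. Then $I(V)\le2$, which suffices by (5). If all $\kappa_k>0$, the equations $A\kappa=\mathbf 1$ give
$$\kappa_k<1,\qquad \kappa_i+\kappa_j\le\frac2{1+a_{ij}}\le I(\{i,j\}).$$
These suffice because $I(V)\le H(\mathbf 1)=\kappa_1+\kappa_2+\kappa_3$.

Thus $q_V$ is eventually positive and tends to $0$. If $a_{ij}=0$, then $m_{\{i,j\}}=0$, and (1) gives $q_{\{i,j\}}=-q_V<0$. This proves part 2.

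*Pairs.* Assume now that all $a_{ij}>0$. For $T=\{i,j\}$, condition (6) says that $I(T)<2$. This holds if $\kappa_k\ge0$, since then $z\in C_T$. It also holds if $H(\mathbf 1)<2$, since $\mathbf 1\in C_T$. This proves the positive assertion of part 1.

In the remaining case, $H(\mathbf 1)\ge2$ and, say, $\kappa_3<0$. By (10), $a_{13}+a_{23}>1+a_{12}$. So $a_{13},a_{23}>a_{12}$, and (10) gives $\kappa_1,\kappa_2>0$. On the orthant $y_1,y_2>0\ge y_3$ we therefore have
$$H(h\mathbf 1+y)\ge2h^2+2h\sum_i|\kappa_iy_i|.$$
Integrating gives $\nu(\{1,2\})=O(h^{-3}e^{-h^2})$. This is $o(p^2)$, because $p\asymp h^{-1}e^{-h^2/2}$. By (4) and (5), $\nu(\{3\})\sim p$. Hence (9) gives $q_{\{1,2\}}<0$ eventually. ∎

## 4. The stable phase transition

**Theorem 3.** *Let $\alpha\in(0,2)$, $a\in(0,1)$ and $b=(1-a^\alpha)^{1/\alpha}$. Let $S_0,\dots,S_3$ be independent with characteristic function $e^{-|u|^\alpha}$, and put $X_i=aS_0+bS_i$ for $i=1,2,3$. If $\alpha>1/2$, then $Z_h$ is eventually a color process. If $\alpha\le1/2$, it is eventually not one.*

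For $\alpha\ne1/2$ this is [3, Theorem 1.9], whose proof uses the multivariate tail results of [5]. We use only two classical facts about the density $f$ of $S_0$ ([2, §XVII.6], [10, Chapter 2]). As $x\to\infty$,
$$f(x)\sim\alpha c\,x^{-1-\alpha}\quad\text{for some }c=c(\alpha)>0,\tag{11}$$
and, when $\alpha=1/2$,
$$f(x)=\tfrac c2x^{-3/2}-c^2x^{-2}+O(x^{-5/2}),\qquad c=(2\pi)^{-1/2}.\tag{12}$$
The second fact is needed only for the critical case.

*Proof.* Let $G(x)=P(S_0>x)$, so that $p=G(h)\sim ch^{-\alpha}$. Put $\lambda=a^\alpha$ and $W=aS_0/h$. Given $W=t$, the events $\{i\in Z_h\}$ are independent, each with probability $\theta=G(h(1-t)/b)$. By (9),
$$\Delta\,q_V=E(\theta-p)^3,\qquad \Delta\,q_{\{i,j\}}=D:=E[\theta(1-\theta)(\theta-p)].$$

On $\{W\le1/2\}$ we have $\theta=O(p)$ uniformly. For fixed $S_0$, we have $W\to0$ and $\theta/p\to1-\lambda$. So this event contributes $O(p^3)$ to $E(\theta-p)^3$. By bounded convergence, it contributes $(-\lambda(1-\lambda)+o(1))p^2$ to $D$.

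By (11), the density of $W$ is $(1+o(1))\lambda p\,\alpha t^{-1-\alpha}$, uniformly for $t>1/2$. For fixed $t\ne1$,
$$\theta\to1_{\{t>1\}},\qquad \frac{\theta(1-\theta)}p\to(1-\lambda)|t-1|^{-\alpha}.$$
The first limit and dominated convergence give $q_V\to\lambda\in(0,1)$ and $q_{\{i,j\}}\to0$. Thus, for large $h$, $Z_h$ is a color process if and only if $D\ge0$.

For all $t\ne1$ we also have $\theta(1-\theta)\le G(h|t-1|/b)\le Cp|t-1|^{-\alpha}$. If $\alpha<1$, dominated convergence therefore gives
$$\frac D{p^2}\to\lambda(1-\lambda)(J(\alpha)-1),$$
where, substituting $u=t^{-\alpha}$,
$$J(\alpha)=\int_1^\infty\frac{\alpha t^{-1-\alpha}}{(t-1)^\alpha}\,dt=\int_0^1\frac{u\,du}{(1-u^{1/\alpha})^\alpha}.$$
The last integrand is strictly increasing in $\alpha$, and
$$J(1/2)=\int_0^1\frac{u\,du}{\sqrt{1-u^2}}=1.$$
If $\alpha\ge1$, then $J(\alpha)=\infty$. Since $\theta(1-\theta)(\theta-p)\ge-p^2$, Fatou's lemma gives $D/p^2\to\infty$. This proves the theorem for $\alpha\ne1/2$.

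*The critical case.* Let $\alpha=1/2$, and put
$$\varepsilon=ch^{-1/2},\qquad s=(1-\lambda)\varepsilon|t-1|^{-1/2},\qquad w(t)=\tfrac12t^{-3/2}.$$
Integrating (12) gives $p=\varepsilon+O(\varepsilon^2)$ and, uniformly for $|t-1|\ge1/h$,
$$G(h|t-1|/b)=s-s^2+O(s^3).\tag{13}$$

On $\{W\le1/2\}$, (13) yields $\theta=(1-\lambda)\varepsilon+O(\varepsilon^2+\varepsilon\min(|W|,1))$. Moreover,
$$E\min(|W|,1)=\int_0^1P(|W|>t)\,dt=O(\varepsilon),\qquad P(W>1/2)=O(\varepsilon).$$
So $\{W\le1/2\}$ contributes $-\lambda(1-\lambda)\varepsilon^2+O(\varepsilon^3)$ to $D$.

For $t>1/2$, the density of $W$ is $(1+O(\varepsilon))\lambda\varepsilon w(t)$. Since $\int_{1/2}^\infty\theta(1-\theta)w\,dt=O(\varepsilon)$, the event $\{W>1/2\}$ contributes $\lambda\varepsilon K+O(\varepsilon^3)$ to $D$, where
$$K=\int_{1/2}^\infty\theta^2(1-\theta)\,w\,dt.$$
By (13),
$$\theta^2(1-\theta)=\begin{cases}s^2+O(s^3),&1/2<t<1-1/h,\\ s-3s^2+O(s^3),&t>1+1/h.\end{cases}$$
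The $O(s^3)$ terms and the interval $|t-1|\le1/h$ contribute $O(\varepsilon^2)$ to $K$. On each of the two displayed ranges,
$$\int s^2w\,dt=\tfrac12(1-\lambda)^2\varepsilon^2\log h+O(\varepsilon^2).$$
Since $J(1/2)=1$, we also have $\int_{1+1/h}^\infty sw\,dt=(1-\lambda)\varepsilon+O(\varepsilon^2)$. Hence
$$K=(1-\lambda)\varepsilon-(1-\lambda)^2\varepsilon^2\log h+O(\varepsilon^2).$$
The terms of order $\varepsilon^2$ in $D$ cancel, leaving
$$D=-\lambda(1-\lambda)^2\varepsilon^3\log h+O(\varepsilon^3),$$
which is eventually negative. ∎
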